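\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\XX}{\overline{X}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
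\newtheorem*{notation}{Notation}

\title{Motives of del Pezzo surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The type of a del Pezzo surface over a finite field $\F_q$ is the conjugacy class of the Frobenius action on its geometric Picard lattice. We show that the type determines the Chow motive of the surface with integer coefficients. More precisely, every Galois-equivariant isometry of Picard lattices that preserves the canonical class is induced by an algebraic cycle over $\F_q$. This holds for every $q$ and every degree, except possibly for certain isotrivial surfaces of degree $1$ in characteristics $2$ and $3$. When the Frobenius action has squarefree order we deduce the integral Tate conjecture, in every codimension, for products of such surfaces of the same type.
\end{abstract}

\maketitle

\section{Introduction}

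Let $X$ be a \textit{del Pezzo surface} over a finite field $\F_q$ of characteristic $p$, that is, a smooth projective geometrically connected surface with $-K_X$ ample. Its \textit{degree} is $d = K_X^2$. Put $\XX = X \otimes \overline{\F}_q$. The isometries of $\Pic(\XX)$ fixing $K_X$ form a finite Weyl group, and the Frobenius automorphism generates a cyclic subgroup $\Gamma$ of this group. The conjugacy class of $\Gamma$ is the \textit{type} of $X$. In a Weyl group all generators of a cyclic subgroup are conjugate. So $X$ and $X'$ have the same type if and only if there is a Galois-equivariant isometry $\Pic(\XX) \rightarrow \Pic(\XX')$ taking $K_X$ to $K_{X'}$.

The type determines the zeta function of $X$. In particular, one has
\begin{equation}
\label{points}
|X(\F_q)| = q^2 + aq + 1,
\end{equation}
where $a$ is the trace of the Frobenius automorphism on $\Pic(\XX)$ (see \cite[Chapter IV]{Man74}). It is now known which types exist for each $q$. For $d \geqslant 2$ this is done in \cite{Tr20} and \cite{LT20}, following \cite{BFL19}, and for $d = 1$ in \cite{Kar26a} and \cite{Kar26b} (see also \cite{Trip26}).

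These results are an analogue of Honda's existence theorem for abelian varieties. The other half of that theory is Tate's theorem, which says that a Galois-equivariant map of Tate modules comes from geometry. So one should ask what two del Pezzo surfaces of the same type have in common. They need not be birational: a minimal del Pezzo surface of degree $1$ is not birational to any other minimal surface, and for a fixed type such surfaces depend on eight parameters. The aim of this paper is to show that they have the same Chow motive with integer coefficients.

We have to leave out one class of surfaces. A del Pezzo surface of degree $1$ \textit{has complex multiplication} if the generic member of $|-K_{\XX}|$, which is an elliptic curve over $\overline{\F}_q(t)$, has an endomorphism over this field that is not an integer. In this case all smooth anticanonical curves are isomorphic. We call a del Pezzo surface \textit{special} if it has degree $1$, has complex multiplication, and $p$ is $2$ or $3$. Thus no surface is special when $d \geqslant 2$ or $p \geqslant 5$.

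Our main results are the following two theorems.

\begin{theorem}
\label{Main}
Let $X$ and $X'$ be del Pezzo surfaces over $\F_q$ that are not special. Then every Galois-equivariant isometry $\theta: \Pic(\XX) \rightarrow \Pic(\XX')$ with $\theta(K_X) = K_{X'}$ is induced by a cycle in $\CH^2(X \times X')$, and this cycle can be chosen to be an isomorphism of Chow motives with integer coefficients.

In particular, if $X$ and $X'$ have the same type then their integral Chow motives are isomorphic.
\end{theorem}

\begin{theorem}
\label{Products}
Let $X_1, \ldots, X_n$ be del Pezzo surfaces over $\F_q$ of the same type that are not special, and let $Y = X_1 \times \ldots \times X_n$. Assume that the order of $\Gamma$ is squarefree. Then for every $i$ the map
$$
\CH^i(Y) \rightarrow \CH^i(\overline{Y})^{\Gal(\overline{\F}_q / \F_q)}
$$
is surjective. Hence the cycle map $\CH^i(Y) \otimes \Z_{\ell} \rightarrow H^{2i}(Y, \Z_{\ell}(i))$ is surjective for every prime $\ell \ne p$.
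\end{theorem}

Theorem \ref{Main} has the following immediate consequence.

\begin{corollary}
\label{Cycles}
Let $X$ be a del Pezzo surface over $\F_q$ that is not special. For every field $L \supset \F_q$ and every smooth variety $V$ over $L$ the groups $\CH_0(X_L)$ and $\CH^i(X_L \times V)$ depend only on the type of $X$.
\end{corollary}

With rational coefficients these statements are trivial, since one can take norms of products of divisors. With integer coefficients they are questions of Galois descent for cycles, and such descent can fail. Pirutka \cite{Pi11} constructed geometrically rational fivefolds over finite fields with an invariant class of codimension $2$ that does not descend. Over a $p$-adic field the Galois action on the Picard lattice of a geometrically rational surface does not even determine the group $\CH_0$ (see \cite{Dal00} for Ch\^atelet surfaces).

The positive results that we know of are of two kinds. Motives of geometrically rational surfaces whose Picard lattice is a direct summand of a permutation module are studied in \cite{Gi15}. For such lattices Theorem \ref{Main} is easy. The results of the second kind concern cycles of dimension one over finite fields. Pirutka \cite{Pi16} and Colliot-Th\'el\`ene and Scavia \cite{CTS} treat the product of a curve and a surface, and Koll\'ar and Tian \cite{KT} prove descent modulo algebraic equivalence on separably rationally connected varieties. Theorem \ref{Main} requires cycles of dimension two on a fourfold.

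The idea of the proof is as follows. A del Pezzo surface of degree $1$ with a smooth anticanonical curve $F$ is given by a homomorphism $\varphi$ from the lattice $E_8$ to $F$. The blowup of a point $P \in F$ of order $m$ is a Halphen surface. It maps onto its Jacobian fibration, which is the blowup of the del Pezzo surface given by $F / \langle P \rangle$ and $\varphi$. This map acts on the lattice $E_8$ as multiplication by $m$. Then we choose another anticanonical curve on the new surface and repeat. We show that the chains of such steps joining two general surfaces form a geometrically irreducible variety. Such a variety has points over extensions of coprime degrees. For this reason the small fields, which cause all the difficulties in the existence problem, play no special role here.

Some ingredients of this argument are known. For Halphen surfaces and their Jacobians see \cite{CD12}, and for the description of the Jacobian by means of an isogeny compare \cite{Ra13}. The map from a genus one fibration to its Jacobian is applied in \cite{CLOP}, following \cite{DG94}, to construct unirational del Pezzo surfaces of degree $1$; the fibrations considered there have no multiple fibres. The idea of making the fibres of a family of chains irreducible by increasing the length of the chains is used for rational curves in \cite{Ko00}.

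The paper is organized as follows.

In Section $2$ we reduce the problem to one prime at a time and recall how del Pezzo surfaces of degree $1$ are described by their periods.

In Section $3$ we construct correspondences from Halphen surfaces.

In Section $4$ we prove that two general del Pezzo surfaces of degree $1$ of the same type are joined by a chain of these correspondences.

In Section $5$ we join a given surface to a general one and prove Theorem \ref{Main}.

In Section $6$ we prove Theorem \ref{Products}.

In Section $7$ we list the cases that our method does not cover.

\begin{notation}
For a variety $Y$ over a perfect field we denote by $\overline{Y}$ its extension to the algebraic closure. For a rational surface $X$ we denote by $K_X^{\perp}$ the orthogonal complement of $K_X$ in $\Pic(\XX)$. A \textit{root} is an element of $K_X^{\perp}$ with square $-2$. We identify an elliptic curve $F$ with $\Pic^0(F)$ and denote its $m$-torsion subgroup by $F[m]$. We denote by $\omega$ a primitive cube root of unity.
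\end{notation}

\section{Correspondences and periods}

In this section we fix the terminology and collect some standard facts.

Fix a prime $\ell$, which may be equal to $p$. Let $\ka$ be the union of the fields $\F_{q^n}$ with $n$ not divisible by $\ell$. This field is perfect. By the Lang--Weil estimate \cite{LW54}, the $\ka$-points of any geometrically irreducible variety over $\ka$ are Zariski dense.

\begin{definition}
\label{algdef}
Let $X$ and $X'$ be smooth projective geometrically rational surfaces over $\F_q$ or over $\ka$. A homomorphism $\theta: \Pic(\XX) \rightarrow \Pic(\XX')$ is \textit{algebraic} if it is induced by an element of $\CH^2(X \times X')$. For surfaces over $\ka$ we say that $\theta$ is \textit{$\ell$-algebraic} if $n\theta$ is algebraic for some $n$ not divisible by $\ell$.
\end{definition}

Both properties are preserved by sums, compositions and transposes. The inverse of an isometry is its transpose. The pullback and the pushforward under a blowup are algebraic, and so is the map $D \mapsto (D \cdot A)B$ for $A \in \Pic(X)$ and $B \in \Pic(X')$. If $K_X^2 = 1$ then $\Pic(\XX) = \Z K_X \oplus K_X^{\perp}$, and it follows that the projections to both summands are algebraic.

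\begin{lemma}
\label{primes}
Let $Y$ be a smooth projective variety over $\F_q$, and let $c \in \CH^i(\overline{Y})$ be Galois-invariant. Assume that for every prime $\ell$ some multiple $nc$ with $n$ not divisible by $\ell$ is the class of a cycle defined over the corresponding field $\ka$. Then $c$ is the class of a cycle defined over $\F_q$.

Similarly, a Galois-equivariant homomorphism of Picard lattices that becomes $\ell$-algebraic over $\ka$ for every $\ell$ is algebraic over $\F_q$.
\end{lemma}

\begin{proof}
The integers $a$ such that $ac$ is the class of a cycle over $\F_q$ form an ideal. A cycle over $\ka$ with class $nc$ is defined over some $\F_{q^r}$ with $r$ not divisible by $\ell$, and its norm has class $rnc$. So the ideal is not contained in $\ell\Z$ for any $\ell$. The proof for homomorphisms is the same.
\end{proof}

Let $e_0, \ldots, e_8$ be the standard basis of the lattice $\Z^{1,8}$, and $\kappa = -3e_0 + e_1 + \ldots + e_8$. The lattice $\Lambda = \kappa^{\perp}$ has type $E_8$, and its isometry group is $W(E_8)$. Fix a continuous action of $\Gal(\kka / \ka)$ on $\Lambda$ by isometries.

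A \textit{marked surface} over $\ka$ is a del Pezzo surface $X$ of degree $1$ with a Galois-equivariant isometry $\Lambda \rightarrow K_X^{\perp}$. Over an algebraically closed field a marking is the same as a presentation of $X$ as the blowup of $\Pro^2$ at eight ordered points in general position (see \cite[Chapter IV]{Man74}). So marked surfaces have no nontrivial automorphisms, and for the trivial Galois action they have a fine moduli space, which is open in $(\Pro^2)^4$. The group $W(E_8)$ acts on this space and on the universal family. Twisting by the given Galois action we obtain a geometrically irreducible variety $\M$ of dimension $8$ over $\ka$, such that $\M(\ka)$ is the set of marked surfaces over $\ka$.

\begin{definition}
\label{equivdef}
Two marked surfaces $X$ and $X'$ over $\ka$ are \textit{equivalent} if the isometry $\Pic(\XX) \rightarrow \Pic(\XX')$ that respects the markings and takes $K_X$ to $K_{X'}$ is $\ell$-algebraic.
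\end{definition}

This is an equivalence relation on $\M(\ka)$.

Let $F$ be a smooth anticanonical curve on a marked surface $X$. It is an elliptic curve whose origin $O$ is the base point of $|-K_X|$. Restriction of line bundles gives a Galois-equivariant homomorphism $\varphi$ from $\Lambda$ to the group of geometric points of $F$. It is called the \textit{period} of the pair $(X, F)$. The conditions of general position say precisely that $\varphi(\alpha) \ne 0$ for all roots $\alpha$.

Conversely, let $F$ be an elliptic curve and let $\varphi$ be a Galois-equivariant homomorphism that does not vanish on any root. Extend $\varphi$ to a map $\Z^{1,8} \rightarrow \Pic(\overline{F})$ by sending $-\kappa$ to the class of $O$. The image of $e_0$ embeds $\overline{F}$ in $\Pro^2$, and the images of $e_1, \ldots, e_8$ are eight points of $\overline{F}$ in general position. Their blowup is the unique marked surface that contains $\overline{F}$ as an anticanonical curve with period $\varphi$. By uniqueness it descends to the ground field. We denote this marked surface by $X(F, \varphi)$. The construction works in families.

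\begin{lemma}
\label{dominant}
For any elliptic curve $F$ over an algebraically closed field $\Omega \supset \ka$ the rational map
$$
\pi_F: \Hom(\Lambda, F) \dashrightarrow \M_{\Omega}, \qquad \varphi \mapsto X(F, \varphi),
$$
is dominant.
\end{lemma}

\begin{proof}
Cuspidal plane cubics form a family of dimension $7$, so eight general points do not lie on such a cubic. Therefore on a general marked surface every anticanonical curve is smooth or nodal. This means that the invariants $c_4$ and $\Delta$ of the Weierstrass equation, which are binary forms of degrees $4$ and $12$, have no common zeros. Then $j = c_4^3 / \Delta$ takes every finite value at a smooth member of the pencil.
\end{proof}

\section{Halphen surfaces}

In this section we show that an isogeny of the anticanonical curve gives a correspondence between del Pezzo surfaces.

\begin{proposition}
\label{Halphen}
Let $X = X(F, \varphi)$ be a marked surface over $\ka$. Let $P \in F(\ka)$ be a point of prime order $m$, where $m \ne p$ and $m \ne \ell$, and let $\psi: F \rightarrow F / \langle P \rangle$ be the quotient map. Assume that $\psi\varphi$ does not vanish on any root. Then $X$ is equivalent to $X(F / \langle P \rangle, \psi\varphi)$.
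\end{proposition}

\begin{proof}
Let $Y \rightarrow X$ be the blowup of $P$, and $E$ be the exceptional curve. We denote the proper transform of $F$ by the same letter. Then $F \sim -K_Y$ and $K_Y^{\perp} = \Lambda \oplus \Z K_Y$. The bundle $\OO_Y(F)|_F = \OO_F(O - P)$ has order $m$. The restriction sequences to $F$ give $h^0(aF) = 1$ for $0 < a < m$, and $h^0(mF) = 2$, and show that $|mF|$ has no base points. We get a fibration $Y \rightarrow \Pro^1$ in curves of arithmetic genus $1$ whose only multiple fibre is $mF$. Choose a coordinate $t$ on $\Pro^1$ such that this fibre lies over $t = 0$.

All geometric fibres are irreducible. Indeed, a component of a reducible fibre is a $(-2)$-curve disjoint from $F$. Its class is $\alpha + aK_Y$ for a root $\alpha \in \Lambda$, and restriction to $F$ gives $\varphi(\alpha) + aP = 0$, contrary to the assumption. Hence, for the generic fibre $Y_{\eta}$ over $\kka(t)$, one has
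\begin{equation}
\label{PicY}
\Pic^0(Y_{\eta}) = K_Y^{\perp} / \Z K_Y = \Lambda.
\end{equation}
In particular $Y_{\eta}$ is smooth, since for a quasi-elliptic fibration this group is torsion.

Let $J \rightarrow \Pro^1$ be the relatively minimal Jacobian fibration. It is defined over $\ka$. By \cite[Theorem 6.6]{LLR04} each geometric fibre of $J$ has the same Kodaira type as the corresponding fibre of $Y$ divided by its multiplicity. So all fibres of $J$ are irreducible, and the fibre $F'$ over $t = 0$ is smooth. The generic fibres of $Y$ and $J$ have the same first \'etale cohomology, and hence the same Swan conductors. Therefore $J$ has the same Euler number as $Y$, namely $12$. By the Noether formula $\chi(\OO_J) = 1$, and by the canonical bundle formula $K_J \sim -F'$. Thus the zero section is a $(-1)$-curve. Since all fibres are irreducible, its contraction $X'$ is a del Pezzo surface of degree $1$. Restriction to the generic fibre identifies $K_{X'}^{\perp}$ with $\Pic^0(J_{\eta}) = \Pic^0(Y_{\eta})$. Together with \eqref{PicY} this gives a Galois-equivariant isomorphism of groups $\theta: \Lambda \rightarrow K_{X'}^{\perp}$.

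The curve $E$ has degree $m$ on the fibres. The rule $y \mapsto \OO(my - E)$ on the generic fibre defines a rational map $f: Y \dashrightarrow J$ over $\ka$. On the geometric generic fibre $f$ is multiplication by $m$ followed by a translation. So both $f_*$ and $f^*$ act on $\Pic^0$ of the generic fibres as multiplication by $m$. Therefore the closure $\gamma$ of the graph of $f$ satisfies
$$
\gamma_*(\lambda) \in m\theta(\lambda) + \Z K_J, \qquad \gamma^*(\theta(\mu)) \in m\mu + \Z K_Y
$$
for all $\lambda, \mu \in \Lambda$. The equality $\gamma_*(\lambda) \cdot \theta(\mu) = \lambda \cdot \gamma^*(\theta(\mu))$ shows that $\theta$ is an isometry, that is, a marking of $X'$. Compose $\gamma$ with the blowup $Y \rightarrow X$, the contraction $J \rightarrow X'$ and the projections to $K_X^{\perp}$ and $K_{X'}^{\perp}$, and add the map $D \mapsto m(D \cdot K_X)K_{X'}$. We see that $m$ times the isometry of Definition \ref{equivdef} is algebraic. Thus $X$ and $X'$ are equivalent.

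It remains to find the period of $(X', F')$. Let $\widetilde{Y}$ be the normalization of the base change of $Y$ to $\kka[[u]]$, where $u^m = t$. Near a point of $F$ one has $t = \varepsilon z^m$, where $z$ is an equation of $F$ and $\varepsilon$ is a unit, and $\widetilde{Y}$ is obtained by adjoining the $m$-th root $u / z$ of $\varepsilon$. Hence $\widetilde{Y}$ is smooth over $\kka[[u]]$, and its special fibre $\widetilde{F}$ is an \'etale cover of $F$ of degree $m$. This fibre is connected, because the generic fibre is geometrically connected. The relative $\Pic^0$ of $\widetilde{Y}$ and the base change of $J$ are elliptic curves over $\kka[[u]]$ with the same generic fibre, so they coincide. Thus $F' = \Pic^0(\widetilde{F})$, and the period of $(X', F')$ sends $\lambda$ to the restriction of $\lambda$ to $\widetilde{F}$. In other words, it is the composition of $\varphi$ with the pullback $\Pic^0(F) \rightarrow \Pic^0(\widetilde{F})$. This pullback is an isogeny of degree $m$. It kills $\OO_Y(F)|_F$, since the preimage of $F$ is the divisor of $u$. So its kernel is $\langle P \rangle$, and $X' = X(F / \langle P \rangle, \psi\varphi)$.
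\end{proof}

Decomposing an isogeny into isogenies of prime degree we get the following corollary.

\begin{corollary}
\label{isogeny}
Let $\psi: F \rightarrow F'$ be an isogeny over $\ka$ of degree prime to $p\ell$, whose kernel is contained in $F(\ka)$. If $\psi\varphi$ does not vanish on any root, then $X(F, \varphi)$ and $X(F', \psi\varphi)$ are equivalent.
\end{corollary}

\section{General del Pezzo surfaces of degree $1$}

In this section we prove that two general marked surfaces are equivalent.

Let $\Omega \supset \kka$ be an algebraically closed field, and $\Omega'$ be an algebraic closure of the rational function field $\Omega(j)$. Throughout this section $F$ denotes the elliptic curve over $\Omega'$ with invariant $j$, and $A = \Hom(\Lambda, F) \cong F^8$. By Lemma \ref{dominant} the map $\pi_F$ makes $\Omega'(A)$ an extension of $\Omega(\M)$. For a finite separable extension $C$ of $\Omega(\M)$ put
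$$
\pi_F^*C = C \otimes_{\Omega(\M)} \Omega'(A).
$$
This is a product of finite separable extensions of $\Omega'(A)$.

\begin{lemma}
\label{covers}
If some factor of $\pi_F^*C$ is unramified at all prime divisors of $A$, then $C = \Omega(\M)$.
\end{lemma}

\begin{proof}
Let $\Pi \cong \Pro^9$ be the space of plane cubics over $\Omega$. Let $V \subset (\Pro^2)^8$ be the open set of collections of eight distinct points that impose independent conditions on cubics, and let $I \subset \Pi \times V$ be the incidence variety. Then $I \rightarrow V$ is a $\Pro^1$-bundle, and $V$ is birational to $\M_{\Omega} \times \mathrm{PGL}_3$. Therefore $C_V = C \otimes \Omega(V)$ and $C_I = C \otimes \Omega(I)$ are fields.

Let $Q$ be the generic plane cubic, considered over an algebraic closure of $\Omega(\Pi)$. This field contains $\Omega'$, and the Jacobian of $Q$ is $F$. Taking the period gives a surjective morphism from $Q^8$ to the base change of $A$, compatible with the maps to $\M$. By purity of the branch locus, the given factor of $\pi_F^*C$ defines an \'etale cover of $A$. Hence one factor of the pullback of $C$ to $Q^8$ defines an \'etale cover of $Q^8$. Since $C_I$ is a field, all factors of this pullback are conjugate over $\Omega(\Pi)$, and so all of them are unramified. Thus $C_I$ is unramified at every prime divisor of $I$ that dominates $\Pi$.

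Assume that $C \ne \Omega(\M)$. The variety $(\Pro^2)^8$ is simply connected, so $C_V$ is ramified at some prime divisor $D \subset (\Pro^2)^8$. Choose distinct points $p_1, \ldots, p_8$ on $Q$, and consider the curve formed by the translates $(p_1 + z, \ldots, p_8 + z)$, where $z \in F$. It has positive degree on each factor, so it meets $D$. Moreover, it lies in $V$, because eight distinct points on a smooth cubic impose independent conditions on cubics. Therefore the preimage of $D$ in $I$ is a prime divisor dominating $\Pi$. The field $C_I$ is ramified at this divisor, since $I \rightarrow V$ is a $\Pro^1$-bundle. This is a contradiction.
\end{proof}

Let $S$ be the set of primes $m \geqslant 3$, different from $p$ and $\ell$, such that $\ka$ contains a primitive $m$-th root of unity. This set is infinite. Indeed, if $n$ is a large prime then the order of $q$ modulo any prime divisor $m$ of $(q^n - 1) / (q - 1)$ equals $n$, so that $m > n$ and $m \in S$. A proper closed subgroup of $A$ contains $A[m]$ for only finitely many primes $m$. Hence we have the following property:
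\begin{equation}
\label{translations}
\parbox{0.8\textwidth}{a nonempty closed subset of $A$ that is invariant under translations by $A[m]$ for all $m \in S$ coincides with $A$.}
\end{equation}

For $m \in S$ let $Y(m)$ be the modular curve over $\ka$ that parametrises elliptic curves with a basis of the $m$-torsion having a fixed Weil pairing. It is geometrically irreducible by \cite{Ig59}. Let $\mathcal{E}$ be the universal curve, and let $\A_m = \Hom(\Lambda, \mathcal{E})$ be the form of the abelian scheme $\mathcal{E}^8$ over $Y(m)$ given by the Galois action on $\Lambda$. This is a geometrically irreducible variety of dimension $9$, and $A$ is the geometric generic fibre of $(\A_m)_{\Omega} \rightarrow Y(m)_{\Omega}$. Consider two maps to $\M$ given by
$$
s(E, \varphi) = X(E, \varphi), \qquad t(E, \varphi) = X(E, m\varphi).
$$
They are dominant morphisms from the open subsets of $\A_m$ where $\varphi$ and $m\varphi$ respectively do not vanish on the roots. Denote by $H_m$ the second of these subsets; it is contained in the first one. By Corollary \ref{isogeny}, for each $a \in H_m(\ka)$ the surfaces $s(a)$ and $t(a)$ are equivalent.

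\begin{lemma}
\label{fibres}
The generic fibres of $s$ and $t$ are geometrically irreducible curves, and they dominate $Y(m)$.
\end{lemma}

\begin{proof}
Let $C$ be the separable closure of $\Omega(\M)$ in $\Omega(\A_m)$ with respect to $s$ or $t$. On $A$ one has $s = \pi_F$ and $t = \pi_F \circ [m]$. So in the first case one factor of $\pi_F^*C$ is trivial, and in the second case one factor is dominated by the \'etale cover $[m]: A \rightarrow A$. By Lemma \ref{covers} one has $C = \Omega(\M)$. The last assertion follows from Lemma \ref{dominant}.
\end{proof}

For a finite sequence $\tau = (m_1, \ldots, m_n)$ of elements of $S$ consider the scheme of \textit{chains} $(a_1, \ldots, a_n)$, where $a_i \in H_{m_i}$ and $t(a_i) = s(a_{i+1})$. By Lemma \ref{fibres} it has a unique irreducible component $R_{\tau}$ that dominates every $H_{m_i}$, and this component is geometrically irreducible. Let
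$$
\rho_{\tau}: R_{\tau} \rightarrow \M \times \M, \qquad (a_1, \ldots, a_n) \mapsto (s(a_1), t(a_n)).
$$
The two ends of a chain in $R_{\tau}(\ka)$ are equivalent.

\begin{proposition}
\label{chains}
There is a sequence $\tau$ such that $\rho_{\tau}$ is dominant and its generic fibre is geometrically irreducible.
\end{proposition}

\begin{proof}
Take for $\Omega$ an algebraic closure of $\kka(\M)$. Let $B_{\tau}$ be the reduced geometric generic fibre of the first projection $R_{\tau} \rightarrow \M$. By Lemma \ref{fibres} it is an irreducible variety over $\Omega$. The second projection gives a map $B_{\tau} \rightarrow \M_{\Omega}$. Let $Z_{\tau}$ be the closure of its image, and $z_{\tau}$ be the generic point of $Z_{\tau}$. Note that $z_{\tau}$ lies over the generic point of the $\ka$-variety $\M$, so Lemma \ref{fibres} applies to the fibres of $s$ and $t$ over $z_{\tau}$. Denote by $\tau m$ the sequence obtained by appending $m \in S$ to $\tau$. Then $B_{\tau m}$ is the component of the fibre product of $B_{\tau}$ and $s: H_m \rightarrow \M$ that dominates $B_{\tau}$.

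First choose $\tau$ such that $\dim Z_{\tau}$ is maximal. We claim that $Z_{\tau} = \M_{\Omega}$. Let $m \in S$. Let $Z'$ and $Z''$ be the closures of $s^{-1}(z_{\tau})$ and $t^{-1}(z_{\tau m})$ in $(\A_m)_{\Omega}$. They are irreducible of dimensions $\dim Z_{\tau} + 1$ and $\dim Z_{\tau m} + 1$. The map $t$ sends the generic point of $Z'$ to $z_{\tau m}$, so $Z' \subset Z''$. By maximality $Z' = Z''$. The map $t$ is invariant under translations by $m$-torsion, and hence so is $Z'$. The preimage of $Z'$ in $A$ is nonempty by Lemma \ref{fibres}. It is the closure of the set of points that $\pi_F$ maps to $z_{\tau}$, so it does not depend on $m$. By \eqref{translations} this preimage is $A$, and the claim follows from Lemma \ref{dominant}.

Now consider only the sequences $\tau$ with $Z_{\tau} = \M_{\Omega}$. If $\tau$ has this property then so does $\tau m$. Let $C_{\tau}$ be the separable closure of $\Omega(\M)$ in $\Omega(B_{\tau})$, and choose $\tau$ such that the degree of $C_{\tau}$ over $\Omega(\M)$ is minimal. Let $m \in S$. By Lemma \ref{fibres} the pullbacks $s^*C_{\tau}$ and $t^*C_{\tau m}$ to $\Omega(H_m)$ are fields. The first of them is the separable closure of $\Omega(H_m)$ in $\Omega(B_{\tau m})$, so it contains the second. By minimality of the degree
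$$
s^*C_{\tau} = t^*C_{\tau m}.
$$
Restricting to $A$ we get $\pi_F^*C_{\tau} \cong [m]^*\pi_F^*C_{\tau m}$. Therefore the union of the prime divisors of $A$ at which $\pi_F^*C_{\tau}$ is ramified is invariant under $A[m]$. This holds for all $m \in S$, so by \eqref{translations} the union is empty. By Lemma \ref{covers} one has $C_{\tau} = \Omega(\M)$. This means that the generic fibre of $\rho_{\tau}$ is geometrically irreducible.
\end{proof}

\begin{definition}
\label{mobiledef}
A marked surface over $\ka$ is \textit{mobile} if its equivalence class is Zariski dense in $\M$.
\end{definition}

The Galois-equivariant isometries of $\Lambda$ act on $\M$ and preserve the equivalence relation. So mobility does not depend on the marking. Taking $\Lambda = K_X^{\perp}$ we can speak of mobility for any del Pezzo surface $X$ of degree $1$ over $\ka$.

\begin{corollary}
\label{mobile}
Any two mobile marked surfaces are equivalent. There is a dense open subset $U_0 \subset \M$ all of whose $\ka$-points are mobile.
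\end{corollary}

\begin{proof}
By Proposition \ref{chains} there is a dense open subset $U \subset \M \times \M$ over which the fibres of some $\rho_{\tau}$ are nonempty and geometrically irreducible. The fibre over a point $(x, y) \in U(\ka)$ has a $\ka$-point, so $x$ and $y$ are equivalent. The product of two dense equivalence classes meets $U$, and the first assertion follows. For $U_0$ one can take the image of $U$ under the first projection.
\end{proof}

\section{Arbitrary del Pezzo surfaces}

In this section we show that every del Pezzo surface that is not special becomes mobile after blowing up $d - 1$ points. As a result we obtain Theorem \ref{Main}.

We begin with three lemmas on elliptic curves. We call points of an elliptic curve $F$ over a field $L$ \textit{independent} if they are linearly independent over the ring $\End(F_{\overline{L}})$.

\begin{lemma}
\label{independent}
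If $\End_L(F) = \Z$, then any points of $F(L)$ that are linearly independent over $\Z$ are independent.
\end{lemma}

\begin{proof}
Assume the converse. In $F(\overline{L}) \otimes \Q$ take a shortest relation between the points with coefficients in the division algebra $\End(F_{\overline{L}}) \otimes \Q$, and make one of the coefficients equal to $1$. The difference of this relation and any of its Galois conjugates is a shorter relation, so it is trivial. Thus all coefficients are defined over $L$ and lie in $\Q$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{orbit}
Let $F$ be an elliptic curve over an algebraically closed field, and $\nu$ be a separable endomorphism of $F$ of degree $n > 1$. If the coordinates of a point $\varphi \in F^8$ are independent, then the points $\nu^i\varphi$, $i \geqslant 0$, are Zariski dense in $F^8$.
\end{lemma}

\begin{proof}
The closures of the sets $\{\nu^i\varphi : i \geqslant i_0\}$ stabilize as $i_0$ grows, and $\nu$ permutes the irreducible components of the limit. Let $V$ be one of these components. It contains some $\nu^i\varphi$, and $\nu^r(V) = V$ for infinitely many $r$. Let $G$ be the reduced group of translations preserving $V$, and $G^0$ be its identity component.

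The pullback by $\nu$ multiplies the product polarization by $n$. So the degree of $\nu^r$ on $V$ is $n^{r\dim V}$, and its degree on $G^0$ is $n^{r\dim G}$. On the other hand, $\nu^r$ is an \'etale Galois cover, and its degree on $V$ equals $|G \cap \ker \nu^r|$. Therefore
$$
n^{r\dim V} \leqslant [G : G^0] \cdot n^{r\dim G}.
$$
It follows that $\dim V = \dim G$, so $V$ is a coset of $G^0$. This coset is a fixed point of $\nu^r$ on $F^8 / G^0$. Since $\nu^r - 1$ is an isogeny, it is a torsion point. If $G^0 \ne F^8$, we get a nonzero homomorphism $F^8 \rightarrow F$ vanishing on $V$. This contradicts the independence of the coordinates of $\varphi$.
\end{proof}

\begin{lemma}
\label{endomorphism}
Let $F$ be an elliptic curve over a geometrically irreducible variety $B$ over $\ka$. There are a geometrically irreducible variety $B'$, an \'etale morphism $B' \rightarrow B$, and an endomorphism $\nu$ of $F \times_B B'$ such that the degree of $\nu$ is greater than $1$ and prime to $p\ell$, and the kernel of $\nu$ is a union of sections.
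\end{lemma}

\begin{proof}
We may shrink $B$, so assume that it is smooth. If the $j$-invariant of $F$ is not constant, then by Igusa's theorem \cite{Ig59} the Galois group of $\kka(B)(F[m])$ over $\kka(B)$ is $\mathrm{SL}_2(\F_m)$ for all large primes $m$. For $m \in S$ the Galois group of $\ka(B)(F[m])$ over $\ka(B)$ is also contained in $\mathrm{SL}_2(\F_m)$. So for large $m \in S$ the cover $B'$ with function field $\ka(B)(F[m])$ is geometrically irreducible, and we take $\nu = m$.

If the $j$-invariant is constant, shrink $B$ so that $F$ is locally trivial in the \'etale topology. Let $F_0$ be the fibre over a $\ka$-point. The scheme of isomorphisms between $F_0 \times B$ and $F$ is finite \'etale over $B$ and has a $\ka$-point. Its connected component $B'$ through this point is geometrically irreducible, and $F \times_B B' \cong F_0 \times B'$.

The curve $F_0$ is defined over a finite subfield $\F_Q \subset \ka$. Let $\pi$ be its Frobenius endomorphism over $\F_Q$. For a large prime $n$ put
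$$
\nu = 1 + \pi + \ldots + \pi^{n-1}.
$$
Since $(\pi - 1)\nu = \pi^n - 1$, the endomorphism $\nu$ is separable, its kernel is contained in $F_0(\F_{Q^n}) \subset F_0(\ka)$, and its degree is $|F_0(\F_{Q^n})| / |F_0(\F_Q)| > 1$. Let $r$ be $p$ or $\ell$. We may assume that $n$ does not divide the order of $\mathrm{GL}_2(\F_r)$. Then a point of order $r$ fixed by $\pi^n$ is fixed by $\pi$, and $\nu$ multiplies it by $n$. So $\ker \nu$ has no points of order $r$.
\end{proof}

\begin{proposition}
\label{criterion}
Let $F$ be an elliptic curve over a geometrically irreducible variety $B$ over $\ka$, and let $\varphi: \Lambda \rightarrow F(\overline{B})$ be a Galois-equivariant homomorphism. Assume that $\varphi$ maps a basis of $\Lambda$ to independent points of the generic fibre. Then for some $b \in B(\ka)$ the homomorphism $\varphi_b$ does not vanish on any root and the surface $X(F_b, \varphi_b)$ is mobile.
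\end{proposition}

\begin{proof}
Replace $B$ by the variety $B'$ of Lemma \ref{endomorphism}. By Lemmas \ref{orbit} and \ref{dominant} there is $i$ such that at the generic point of $B$ the surface $X(F, \nu^i\varphi)$ is defined and lies in the open set $U_0$ of Corollary \ref{mobile}. The same holds on a dense open subset of $B$, and hence at some $\ka$-point $b$. So $X(F_b, \nu^i\varphi_b)$ is mobile. Applying Corollary \ref{isogeny} $i$ times we see that it is equivalent to $X(F_b, \varphi_b)$.
\end{proof}

Now we apply this proposition to del Pezzo surfaces case by case.

\begin{lemma}
\label{DP1}
A del Pezzo surface $X$ of degree $1$ over $\ka$ without complex multiplication is mobile.
\end{lemma}

\begin{proof}
Let $F$ be the generic anticanonical curve over $L = \kka(t)$. As in \eqref{PicY}, the restriction $\Lambda \rightarrow \Pic^0(F)$ is an isomorphism and $F$ is smooth. By assumption $\End_L(F) = \Z$. By Lemma \ref{independent} we can apply Proposition \ref{criterion} to the family of smooth anticanonical curves on $X$ and their periods. For this family $X(F_b, \varphi_b) = X$ for all $b$.
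\end{proof}

\begin{lemma}
\label{DP1CM}
If $p \geqslant 5$ then every del Pezzo surface $X$ of degree $1$ over $\ka$ is mobile.
\end{lemma}

\begin{proof}
The surface $X$ is given by an equation $y^2 = x^3 + fx + g$, where $f$ and $g$ are binary forms of degrees $4$ and $6$. By Lemma \ref{DP1} we may assume that $X$ has complex multiplication. Then the $j$-invariant of the anticanonical pencil is constant. If $g = 0$ then $X$ is singular over the zeros of $f$. If $f \ne 0$ and $g \ne 0$, then $f$ and $g$ are proportional to $h^2$ and $h^3$ for a quadratic form $h$, and $X$ is singular over the zeros of $h$. Thus a surface with complex multiplication has the form
\begin{equation}
\label{jzero}
y^2 = x^3 + g,
\end{equation}
where $g$ has no multiple roots. Let $F$ be its generic anticanonical curve over $L = \kka(t)$. It has the automorphism $\omega: (x, y) \mapsto (\omega x, y)$. The curve $F$ is the twist of a constant curve by a character of order $6$, so $\End_L(F) \otimes \Q$ is the centralizer of $\omega$, that is, $\Q(\omega)$.

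If $\ell \ne 2$, let $P$ be the point of order $2$ given by $x^3 = -g$ and $y = 0$. If $\ell = 2$, let $P$ be the point of order $3$ given by $x^3 = -4g$ and $y^2 = -3g$. In both cases these equations define a geometrically irreducible cover $B$ of an open subset of the line, and $\omega P \notin \langle P \rangle$. Let $\psi: F \rightarrow F' = F / \langle P \rangle$ be the quotient map over $B$. The period $\varphi$ is injective at the generic point, hence so is $\psi\varphi$. After shrinking $B$ we get a family of marked surfaces $X' = X(F', \psi\varphi)$ over $B$.

We claim that the geometric generic member of this family does not have the form \eqref{jzero}. Otherwise it has an automorphism that induces an automorphism $\omega'$ of order $3$ of the elliptic curve $F'$. This automorphism preserves the group $\psi\varphi(\Lambda)$. Therefore the element $\beta = \psi^{-1}\omega'\psi$ of $\End(F_{\overline{L}}) \otimes \Q$ preserves $\varphi(\Lambda) \otimes \Q = F(L) \otimes \Q$. Then for any $\sigma \in \Aut(\overline{L} / L)$ the element $\sigma(\beta) - \beta$ kills $F(L) \otimes \Q$, and so it is zero. Thus $\beta \in \Q(\omega)$, and $\beta = \omega^{\pm 1}$. It follows that $\omega$ preserves $\ker \psi$, which is false. The claim is proved.

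So for a general $b \in B(\ka)$ the surface $X'_b$ has no complex multiplication. It is mobile by Lemma \ref{DP1} and equivalent to $X$ by Proposition \ref{Halphen}.
\end{proof}

\begin{lemma}
\label{DP2}
Let $X$ be a del Pezzo surface of degree $d \geqslant 2$ over $\ka$. Then the blowup of $X$ at some $d - 1$ points defined over $\ka$ is a mobile del Pezzo surface of degree $1$.
\end{lemma}

\begin{proof}
If $d \geqslant 3$, the blowup of a $\ka$-point outside the $(-1)$-curves is a del Pezzo surface. So we may assume that $d = 2$.

The linear system $|-K_X|$ is a net without base points, so the total space of the anticanonical curves is a $\Pro^1$-bundle over $X$. All but finitely many of these curves are geometrically integral. Let $C$ be the generic anticanonical curve. It is a regular curve over the function field $L$ of the plane $|-K_{\XX}|$, and the restriction $\Pic(\XX) \rightarrow \Pic(C)$ is an isomorphism. So $\Pic^0(C) = K_X^{\perp}$ has rank $7$. In particular $C$ is smooth, since otherwise it is geometrically cuspidal and $\Pic^0(C)$ is torsion. Let $F$ be the Jacobian of $C$. The division algebra $\End_L(F) \otimes \Q$ has dimension $1$, $2$ or $4$, and acts on the space $F(L) \otimes \Q$ of dimension $7$. Hence $\End_L(F) = \Z$. By Lemma \ref{independent} a basis of $K_X^{\perp}$ restricts to independent points of $F$.

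Let $B$ be the variety of pairs $b = (C_b, x)$, where $C_b$ is a smooth anticanonical curve and $x \in C_b$. It is geometrically irreducible. Let $X_b$ be the blowup of $X$ at $x$, and $e$ be the exceptional class. The lattice $\Lambda = K_{X_b}^{\perp} \subset \Pic(\XX) \oplus \Z e$ does not depend on $b$. Restriction to the proper transform of $C_b$ gives a Galois-equivariant homomorphism $\varphi$ from $\Lambda$ to the group of sections of the relative Jacobian over $\overline{B}$. The space $\Lambda \otimes \Q$ is spanned by $K_X^{\perp}$ and $K_X + 2e$. At the generic point of $B$ the point $\varphi(K_X + 2e) = K_X|_C + 2x$ is not algebraic over $L$, while the points of $\varphi(K_X^{\perp})$ and all endomorphisms of $F$ are defined over $\overline{L}$. Therefore $\varphi$ maps a basis of $\Lambda$ to independent points.

Take $b \in B(\ka)$ as in Proposition \ref{criterion}. The proper transform of $C_b$ is an irreducible anticanonical curve on $X_b$ with square $1$. A curve disjoint from it would be a $(-2)$-curve, whose class is a root killed by $\varphi_b$. So $X_b$ is a del Pezzo surface, and it coincides with the mobile surface $X(F_b, \varphi_b)$.
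\end{proof}

We are ready to prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Fix a prime $\ell$ and extend scalars to $\ka$. By Lemmas \ref{DP1}, \ref{DP1CM} and \ref{DP2} there are mobile del Pezzo surfaces $X_1$ and $X_1'$ of degree $1$ obtained from $X$ and $X'$ by blowing up $d - 1$ points defined over $\ka$. Matching the exceptional classes, we extend $\theta$ to a Galois-equivariant isometry $\theta_1: \Pic(\XX_1) \rightarrow \Pic(\XX_1')$ that preserves the canonical class. Put $\Lambda = K_{X_1}^{\perp}$, and mark $X_1'$ by $\theta_1$. By Corollary \ref{mobile} the isometry $\theta_1$ is $\ell$-algebraic. Composing it with the pullback to $X_1$ and the pushforward to $X'$ we see that $\theta$ is $\ell$-algebraic. By Lemma \ref{primes} the isometry $\theta$ is induced by a cycle $\gamma \in \CH^2(X \times X')$ over $\F_q$.

By \eqref{points} there are points $x \in X(\F_q)$ and $x' \in X'(\F_q)$. The cycles $x \times X'$ and $X \times x'$ act by zero on divisors. Adding their multiples to $\gamma$ we can assume that $\gamma$ has degree $1$ over both factors. The motive of a rational surface over $\overline{\F}_q$ is a sum of Tate motives, so a correspondence between such surfaces is determined by its action on Chow groups. Therefore $\gamma^t \circ \gamma$ and $\gamma \circ \gamma^t$ become equal to the diagonals over $\overline{\F}_q$. By the Rost nilpotence theorem for geometrically rational surfaces (\cite{Gi10}, \cite{Gi14}), an endomorphism of the integral motive of such a surface that vanishes over a field extension is nilpotent. Hence both compositions are invertible, and $\gamma$ is an isomorphism of motives.
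\end{proof}

\section{Products of del Pezzo surfaces}

In this section we prove Theorem \ref{Products}. We need a lemma on the Weyl group $W(E_8)$. In this lemma we change the sign of the form on $\Lambda$, so that the roots have square $2$. We denote Tate cohomology by $\widehat{H}$.

\begin{lemma}
\label{centralizer}
Let $w \in W(E_8)$ be an element of prime order $\ell$, and $H = \widehat{H}^{-1}(\langle w \rangle, \Lambda)$. Then the centralizer of $w$ in $W(E_8)$ spans the algebra $\End_{\F_{\ell}}(H)$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal complement of $\Lambda^w$ in $\Lambda$. Since $\Lambda$ is unimodular, it projects onto the dual lattice $Q^{\vee}$. Hence $H = Q / (1 - w)Q^{\vee}$. The element $w$ is a product of reflections that fix $\Lambda^w$ pointwise. So $Q$ is the root lattice of a parabolic subsystem, and $w$ is an element of its Weyl group without nonzero fixed vectors. On a component of type $A$ such an element is a Coxeter element, and $1 - w$ maps the weight lattice onto the root lattice. These components do not contribute to $H$. There is at most one other component, so we can replace $Q$ by its root lattice. The rank of $Q$ is divisible by $\ell - 1$, and the orders of $W(D_6)$ and $W(E_6)$ are prime to $7$. Thus $\ell$ is $2$, $3$ or $5$.

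For a root $\alpha \in Q$ put $A_{\alpha} = \Z[w]\alpha$. This is a root lattice of type $A_{\ell - 1}$, on which $w$ acts as a Coxeter element. This is clear for $\ell \leqslant 3$. For $\ell = 5$ one has $\alpha \cdot w\alpha + \alpha \cdot w^2\alpha = -1$, so these two products are $0$ and $-1$ in some order, and the assertion follows. Let $c_{\alpha} \in W(A_{\alpha})$ be the element that acts as $w$ on $A_{\alpha}$. It commutes with $w$, and $c_{\alpha} - 1 = (w - 1)\mathrm{pr}_{\alpha}$, where $\mathrm{pr}_{\alpha}$ is the orthogonal projection to $A_{\alpha} \otimes \Q$. One has $(1 - w)A_{\alpha}^{\vee} = A_{\alpha}$, and the group $A_{\alpha} / (1 - w)A_{\alpha} \cong \F_{\ell}$ is generated by $\alpha$. Therefore $c_{\alpha} - 1$ acts on $H$ by the rule
$$
\lambda \mapsto \varepsilon_{\alpha}(\lambda)\alpha,
$$
where $\varepsilon_{\alpha}$ is a linear form on $H$, and $\varepsilon_{\alpha}(\lambda) = 0$ if and only if $\mathrm{pr}_{\alpha}(\lambda) \in A_{\alpha}$.

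The forms $\varepsilon_{\alpha}$ have no common kernel. Indeed, let $\lambda = (1 - w)\mu$ with $\mu \in Q \otimes \Q$. If $\varepsilon_{\alpha}(\lambda) = 0$ for all $\alpha$, then $\mathrm{pr}_{\alpha}(\mu) \in A_{\alpha}^{\vee}$ for all $\alpha$, and so $\mu \in Q^{\vee}$.

Assume that the lattices $A_{\alpha}$ and $A_{\beta}$ are distinct and not orthogonal. The discriminant of $A_{\beta}$ is prime, so this lattice is primitive in $Q$, and $\alpha$ does not lie in $A_{\beta} \otimes \Q$. Then $\mathrm{pr}_{\beta}(\alpha)$ is a nonzero vector with square less than $2$. Thus $\varepsilon_{\beta}(\alpha) \ne 0$.

Now take a nonzero subspace of $H \otimes \overline{\F}_{\ell}$ that is invariant under all $c_{\alpha}$. Some $\varepsilon_{\alpha}$ does not vanish on it, so it contains the image of $A_{\alpha}$. Then it contains the image of every $A_{\beta}$ that is not orthogonal to $A_{\alpha}$. Since the root system of $Q$ is irreducible, it contains the images of all roots. So $H$ is an absolutely irreducible representation of the centralizer, and the lemma follows from Burnside's theorem.
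\end{proof}

\begin{proof}[Proof of Theorem \ref{Products}]
By Theorem \ref{Main} we may assume that all $X_i$ are equal to one surface $X$. Put $N = \Pic(\XX)$. One has $\CH^*(\overline{Y}) = (\Z \oplus N \oplus \Z)^{\otimes n}$, and $X$ has an $\F_q$-point. So it suffices to show that for every $r$ each Galois-invariant class in $N^{\otimes r} \subset \CH^r(\XX^r)$ descends to $\F_q$. By Lemma \ref{primes} we can fix $\ell$ and work over $\ka$. By the lemmas of Section $5$ we can replace $X$ by a blowup that is a mobile surface of degree $1$. Since the order of $\Gamma$ is squarefree, $\Gal(\kka / \ka)$ acts on $N$ through a group $G = \langle w \rangle$ of order $1$ or $\ell$. In the first case there is nothing to prove. In the second case all norms descend, and we have to show that the classes of cycles over $\ka$ span the $\F_{\ell}$-space $\widehat{H}^0(G, N^{\otimes r})$.

The module $N \otimes \Z_{\ell}$ is a direct sum of copies of $\Z_{\ell}$, of $\Z_{\ell}[G]$, and of the augmentation ideal $I$ (see \cite[\S 74]{CR62}). The tensor product of a free module and a lattice is free, the module $I \otimes I$ is the sum of $\Z_{\ell}$ and a free module, and $\widehat{H}^0(G, I) = 0$. It follows that, up to permutations of the factors, $\widehat{H}^0(G, N^{\otimes r})$ is spanned by exterior products of classes from $\widehat{H}^0(G, N)$ and $\widehat{H}^0(G, N \otimes N)$. Thus it is enough to consider $r = 1$ and $r = 2$.

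For $r = 1$ one has $N^G = \Pic(X)$, since $X$ has a rational point. For $r = 2$ identify $N \otimes N$ with $\End(N)$ by the intersection form. The same decomposition of $N \otimes \Z_{\ell}$ shows that the action on cohomology gives an isomorphism
$$
\widehat{H}^0(G, \End(N)) \cong \End\big(\widehat{H}^0(G, N)\big) \times \End\big(\widehat{H}^{-1}(G, N)\big).
$$
The first factor is spanned by the exterior products of invariant divisor classes. By Corollary \ref{mobile} every element of the centralizer of $w$ in $W(E_8)$ is $\ell$-algebraic. By Lemma \ref{centralizer} the projections of these elements span the second factor. This proves the first assertion of the theorem.

The variety $\overline{Y}$ has no odd cohomology, and its even cohomology is $\CH^*(\overline{Y}) \otimes \Z_{\ell}$ for $\ell \ne p$. By the Hochschild--Serre spectral sequence $H^{2i}(Y, \Z_{\ell}(i))$ is the group of Galois invariants in $\CH^i(\overline{Y}) \otimes \Z_{\ell}$. The second assertion follows.
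\end{proof}

\section{Open questions}

In this section we describe what is not proved above.

We do not know whether Theorem \ref{Main} holds for special surfaces. In the proof of Lemma \ref{DP1CM} we use a rational torsion subgroup that is not preserved by the complex multiplication. In characteristics $2$ and $3$ such a subgroup need not exist over $\ka$.

It is natural to expect that every Galois-equivariant homomorphism between the Picard lattices of two geometrically rational surfaces over $\F_q$ is algebraic. This would be a complete analogue of Tate's theorem. Our correspondences join only surfaces of the same type and induce multiples of isometries. They give all homomorphisms when the order of $\Gamma$ is squarefree. For the other types, and for pairs of surfaces of different types, we have no general result.

Finally, the cycles in Theorem \ref{Main} are sums of norms of correspondences defined over large extensions of $\F_q$. They give no rational maps over $\F_q$ itself. So the method does not decide whether two del Pezzo surfaces of the same type are stably birational, or whether every del Pezzo surface of degree $1$ over a finite field is unirational.

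\end{document}
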